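\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sig}{\operatorname{sig}}

\title{The Approximability of Equilibria in\\ Competitiveness-based Ranking Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A competitiveness-based ranking game is a finite contest in which players pay for
scores and are awarded prizes by rank. Goldberg, Goldberg, Krysta and Ventre gave
approximation schemes for the Nash equilibria of these games when either the number
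of players or the number of scores is constant, and asked for the complexity of the
general problem. We give a polynomial-time approximation scheme for all such games,
with no restriction on players, scores, prizes or ties. We then show that a fully
polynomial scheme does not exist unless PPAD is solvable in polynomial time, even if
each player has at most two actions and ties are impossible. Finally, we show that
high-precision equilibria are PPAD-hard to compute for a fixed number of players and
a fixed list of prizes. So the known fully polynomial scheme for constantly many
players can be extended neither to many players nor to exponential accuracy.
\end{abstract}

\section{Introduction}

We study contests in which each player picks a \emph{score} from a finite list and
pays a cost that grows with the score. Prizes are then handed out in order of score,
and players with equal scores share. The prizes are the same for everyone, but each
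player has his own scores and costs. Goldberg, Goldberg, Krysta and
Ventre~\cite{GGKV} introduced these \emph{competitiveness-based ranking games} and
began the study of algorithms for their Nash equilibria.

As an illustration, think of laboratories that apply for a list of grants of
different sizes. Each decides how strong a proposal to prepare. The cost of doing so
depends on the laboratory and is paid whatever the outcome, while the grant received
depends only on how many rival proposals are better.

\subsection{Motivation}

Nash equilibria of general games are PPAD-hard to compute~\cite{DGP}, so it is natural
to look for structured classes that are easier. The main result of~\cite{GGKV} is a
fully polynomial-time approximation scheme (FPTAS) for contests with a constant number
of players. That paper also gives a polynomial-time approximation scheme (PTAS) for
many players who share a constant number of scores. Neither covers a large field of
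contestants whose scores are measured finely.

One could hope that these restrictions are unnecessary. Players interact only through
a single ranking, and nobody ever gains when a rival raises his score. We show that
the restrictions can indeed be dropped for every fixed accuracy. We also show that a
single ranking is enough to simulate arbitrary circuits, which rules out an FPTAS.

\subsection{Related work}

Besides the two schemes above, \cite{GGKV} gives exact algorithms for two players
without ties, for prizes that are linear in the rank, and for two shared scores. It
leaves open the two-player case with ties and the complexity of the general problem.
We are not aware of a later approximation scheme or hardness result for this class.
The ranking games of Brandt et al.~\cite{BFHS} are hard to solve, but there the
ranking may depend on the actions in an arbitrary way. In economics, equilibria have
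been characterized in cases such as identical prizes~\cite{Siegel}, two distinct prizes
with linear costs~\cite{Xiao}, and the discrete two-player all-pay auction~\cite{DJ}.

A contest with shared scores is an \emph{anonymous game}. Such games have a PTAS when
the number of strategies is constant~\cite{DPanon,CDS}, but these algorithms are not
polynomial in the number of strategies. Anonymous games are PPAD-hard at exponential
accuracy~\cite{CDO}, and Liu~\cite{Liu} has recently excluded an FPTAS for them under
the Exponential Time Hypothesis for PPAD. Those lower bounds are for general
player-specific payoff functions, whereas in a contest only the costs are
player-specific. In other models of competition, Chen and Peng~\cite{CP} give a PTAS
for Bayesian first-price auctions with uniform tie-breaking, and PPAD-hardness is known
for multiplayer Colonel Blotto games~\cite{BG,PK}, which have many simultaneous
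rankings.

We use several ideas from earlier work. Summarizing a sum of indicators by a few power
sums, and searching over such summaries by dynamic programming, is due to Daskalakis
and Papadimitriou~\cite{DPanon,DPcover}, building on Roos~\cite{Roos}. Simulating
arithmetic gates by players goes back to~\cite{DGP}. Our reductions start from
\textsc{Pure-Circuit}~\cite{DFHM} and from the constant-width circuits of Deligkas,
Fearnley and Savani~\cite{DFS}. The plan of Section~\ref{sec:fixed}, in which a
zero-sum part of the game evaluates a circuit and two variables are fed back, is
modelled on Mehta's reduction~\cite{Mehta}. The comparison of two solutions in
Lemma~\ref{lem:processor} adapts the usual argument for zero-sum polymatrix
games~\cite{CD}.

\subsection{Our Contribution}

Theorem~\ref{thm:ptas} gives a PTAS for every competitiveness-based ranking game. With
$d$ players it runs in time $(d/\eps)^{O(\eps^{-1}\log^2(2/\eps))}$, times a polynomial
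in the input length. The main point is that one monotone function controls the expected
prizes of all players at once, so that only $O(1/\eps)$ positions on the score line
need to be examined.

Theorem~\ref{thm:two} shows that accuracy $d^{-\gamma}$ is PPAD-hard for every fixed
$\gamma>0$, already with two actions per player and no ties. Together, the two theorems
determine which kind of approximation scheme exists for these games.
Theorem~\ref{thm:fixed} shows that, for a sufficiently large constant number of players,
the dependence on $1/\eps$ in the FPTAS of~\cite{GGKV} cannot be replaced by a
dependence on $\log(1/\eps)$. We also note that the two-player question
of~\cite{GGKV} has a short positive answer. Table~\ref{tbl} lists the results; the
negative ones assume that PPAD is not solvable in polynomial time.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
\# players & \# actions & Result & Reference\\
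\hline
any & $O(1)$, shared scores & PTAS & \cite{GGKV}\\
$O(1)$ & any & FPTAS & \cite{GGKV}\\
\hline
any & any & PTAS & Theorem~\ref{thm:ptas}\\
any & $2$, no ties & no FPTAS & Theorem~\ref{thm:two}\\
fixed $d\ge d_0$ & any & not polynomial in $\log(1/\eps)$ & Theorem~\ref{thm:fixed}\\
$2$ & any & exact & Observation~\ref{obs:two}\\
\hline
\end{tabular}
\caption{Earlier approximation schemes and the results of this paper.}\label{tbl}
\end{table}

\section{Model, notation and some illustrative examples}

\subsection{Definition and Notation}

\begin{definition}
A \emph{competitiveness-based ranking game}, or \emph{ranking game} for short, has $d$
players and prizes $1=u_1\ge u_2\ge\dots\ge u_d=0$. Each player has a finite list of
actions with strictly increasing scores and strictly increasing costs. Costs lie in
$[0,1]$, and each player's first action costs $0$. The player with the $k$-th highest
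score receives $u_k$; tied players divide equally the prizes for the positions that
they occupy. A player's payoff is his prize minus his cost.
\end{definition}

This is the normalized form used in~\cite{GGKV}, except that we let the lists have
different lengths. All data are rational. We write $w(k)=u_{d-k}$ for the prize
obtained by beating exactly $k$ opponents, and put $w(-1)=0$ and $w(d)=1$. Thus $w$ is
non-decreasing. The notation $a=b\pm e$ means $|a-b|\le e$, and $[a]_\delta$ is the
point of $[-\delta,\delta]$ nearest to $a$.

\subsection{Exact and approximate Nash equilibria}

As in~\cite{GGKV}, a mixed profile is an \emph{$\eps$-Nash equilibrium} if every action
used with positive probability has expected payoff within $\eps$ of that player's best
response. This is the well-supported notion, and $\eps=0$ gives exact equilibria. A PTAS
finds an $\eps$-Nash equilibrium in polynomial time for each fixed $\eps\in(0,1]$. An
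FPTAS is also polynomial in $1/\eps$. Expected payoffs in a ranking game can be computed
in polynomial time, so the approximation problem lies in PPAD by standard
arguments~\cite{DGP,EY}; we shall be concerned only with hardness.

\subsection{Some examples}

The first example shows that even in a very large contest, different players can expect
very different prizes from the same score.

\begin{example}
Let there be a single prize. Suppose that player $1$ scores above $s$ and everyone else
scores below $s$. A move to $s$ would win the prize for player $1$, and would win
nothing for any other player.
\end{example}

The second example shows how players with no choices can change the incentives of the
others. Our lower bounds rest on this effect.

\begin{example}
Take four players and prizes $(1,\frac12,0,0)$. Players $3$ and $4$ each have one
action, with score $0$. If player $1$ picks a negative score, his prize is $0$ whatever
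player $2$ does. If he picks a positive score, his prize is $\frac12$, plus $\frac12$
if he beats player $2$. So beating player $2$ matters in one part of the score line and
not in the other.
\end{example}

\section{Algorithms and proofs}

After some preprocessing, Section~\ref{sec:ptas} gives the PTAS.
Section~\ref{sec:gadgets} builds the gadgets that both lower bounds use.
Section~\ref{sec:two} treats games with two actions per player, and
Section~\ref{sec:fixed} treats games with a fixed number of players.

\subsection{Preprocessing}\label{sec:pre}

It is convenient to work with costs that are arbitrary rational numbers. Such a game is
put into normalized form as follows. Delete an action if its owner has another with a
higher score and no greater cost. Subtract from each player's costs the least of them.
Then delete all actions that cost more than $1$. Every deleted action is weakly dominated
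by one that remains. Hence an $\eps$-Nash equilibrium of the new game is an $\eps$-Nash
equilibrium of the old one.

\begin{observation}\label{obs:two}
An exact equilibrium of a two-player ranking game can be found in polynomial time,
whether or not ties are possible.
\end{observation}

\begin{proof}
Add to each player's payoff the cost paid by the other. This changes no best response,
and the two payoffs now sum to $u_1+u_2$. So the game is strategically zero-sum in the
sense of~\cite{MV}, and is solved by linear programming.
\end{proof}

\subsection{PTAS for any number of players and strategies}\label{sec:ptas}

Put $\eta=1/\lceil 11/\eps\rceil$. Round every cost down to a multiple of $\eta$, and
preprocess. A $10\eta$-Nash equilibrium of the resulting game is an $\eps$-Nash
equilibrium of the original, so we work with the rounded game from now on. Each player
has at most $1/\eta+1$ actions. Rename the scores in use as $1,\dots,\nu$, where
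$\nu\le d(1/\eta+1)$, and let $c^i_j$ be the cost to player $i$ of score $j$.

To handle ties, let a player with score $j$ draw a uniformly random point of $(j-1,j)$,
and rank the players by their points. This preserves expected prizes. Given a mixed
profile and $s\in[0,\nu]$, let $F_i(s)$ be the probability that the point of player $i$
is at most $s$. Let $N(s)$ count the players with points at most $s$, and let $N_{-i}(s)$
count those other than $i$. The expected payoff to player $i$ from score $j$ is
\begin{equation}\label{eq:payoff}
\pi^i_j=\int_{j-1}^{j}W_i(s)\,ds-c^i_j,\qquad\text{where } W_i(s)=\E\,w(N_{-i}(s)).
\end{equation}
The $d$ functions $W_i$ may be far apart, but their increments have a common bound. Define
\[
\Lambda(s)=\E\bigl[w(N(s))+w(N(s)-1)\bigr],
\]
which is non-decreasing, with $\Lambda(0)=0$ and $\Lambda(\nu)=2$.

\begin{lemma}\label{lem:clock}
For every player $i$ and all $s\le s'$,
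\[
0\le W_i(s')-W_i(s)\le\Lambda(s')-\Lambda(s)\le 2d(s'-s).
\]
\end{lemma}

\begin{proof}
Fix the points of all players, and let $a=N_{-i}(s)\le b=N_{-i}(s')$. Then $N(s)=a+\alpha$
and $N(s')\ge b+\alpha$ for some $\alpha\in\{0,1\}$. So the quantity whose expectation
defines $\Lambda$ increases by at least
\[
\bigl(w(b+\alpha)-w(a+\alpha)\bigr)+\bigl(w(b+\alpha-1)-w(a+\alpha-1)\bigr).
\]
Both terms are non-negative, and one of them is $w(b)-w(a)$. Taking expectations gives
the first two inequalities. The third holds because $N(s)\ne N(s')$ has probability at
most $d(s'-s)$.
\end{proof}

Next we need a short description of the distribution of $N_{-i}(s)$.

\begin{fact}[{\cite[Theorem 3]{DPcover}}]\label{fact:moments}
Let $p,p'\in[0,\frac12]^m$ and $1\le h\le m$. Suppose that $\sum_ip_i^\ell=\sum_i(p'_i)^\ell$
for $\ell=1,\dots,h$. Then the sums of independent indicators with means $p$ and $p'$
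are at total variation distance at most $13(h+1)^{1/4}2^{-(h+1)/2}$.
\end{fact}

The conclusion also holds for $h>m$, since equal power sums then force $p'$ to be a
permutation of $p$. Fix $h=O(\log(1/\eta))$ so that the bound is at most $\eta/2$. The
\emph{signature} of a probability $p$ is the vector of length $2h+1$ given by
\[
\sig(p)=\begin{cases}
(0;\ p,p^2,\dots,p^h;\ 0,\dots,0)&\text{if }p\le\frac12,\\
(1;\ 0,\dots,0;\ 1-p,(1-p)^2,\dots,(1-p)^h)&\text{if }p>\frac12.
\end{cases}
\]
The signature of a list of probabilities is the sum of the signatures of its entries.
Apply Fact~\ref{fact:moments} to the entries that are at most $\frac12$, and to the
complements of the other entries. This shows that two lists with the same length and
signature give sums of indicators at total variation distance at most $\eta$.

Let $M=2d/\eta^2$. A \emph{grid point} is a multiple of $1/M$ in $[0,\nu]$, and a
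\emph{grid strategy} is one whose probabilities are multiples of $1/M$. For grid strategies
and grid points, $F_i(s)$ is a multiple of $M^{-2}$. Let $\mathcal R$ be the set of signatures
of lists of at most $d$ probabilities that are multiples of $M^{-2}$. Then
\[
|\mathcal R|\le(d+1)\prod_{\ell=1}^h(dM^{2\ell}+1)^2=(d/\eta)^{O(h^2)}.
\]
For each signature $\Sigma$ of such a list of length $d-1$, choose one list with that
signature. Let $\omega(\Sigma)$ be the expectation of $w$ at the corresponding sum of
indicators. For every profile of grid strategies and every grid point $s$ we have
\begin{equation}\label{eq:omega}
W_i(s)=\omega\Bigl(\sum_{i'\ne i}\sig(F_{i'}(s))\Bigr)\pm\eta .
\end{equation}

A \emph{guess} consists of grid points $0=s_0<\dots<s_K=\nu$, with $K\le2/\eta+1$, and
signatures $\Sigma_0,\dots,\Sigma_K\in\mathcal R$. A profile \emph{matches} the guess if
$\sum_i\sig(F_i(s_k))=\Sigma_k$ for all $k$. Given a guess and a grid strategy of player $i$,
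put $\omega_k=\omega(\Sigma_k-\sig(F_i(s_k)))$. Define two step functions by
$\underline W(s)=\omega_{k-1}$ and $\overline W(s)=\omega_k$ for $s\in(s_{k-1},s_k)$. Let
$\underline\pi_j$ and $\overline\pi_j$ result from using these in place of $W_i$
in~\eqref{eq:payoff}. The strategy is \emph{admissible} if all the $\omega_k$ are defined and
\[
\overline\pi_{j'}\le\underline\pi_j+8\eta
\quad\text{for every $j$ in its support and every score $j'$ available to player $i$.}
\]
This test depends only on the guess and on the player's own strategy.

\begin{algo}\label{alg}
Round the costs and tabulate $\omega$. Then do the following for each guess.
\begin{enumerate}
\item List the admissible grid strategies of every player.
\item For $m=1,\dots,d$ in turn, compute all values of the vector
$\bigl(\sum_{i\le m}\sig(F_i(s_k))\bigr)_{k=0}^K$ that can be obtained from admissible
strategies of the first $m$ players. Store one choice of strategies for each value.
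\item If $(\Sigma_0,\dots,\Sigma_K)$ is obtained for $m=d$, return the stored profile.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:ptas}
For every competitiveness-based ranking game with $d$ players and input length $L$, and
every $\eps\in(0,1]$, Algorithm~\ref{alg} returns an $\eps$-Nash equilibrium in time
$(d/\eps)^{O(\eps^{-1}\log^2(2/\eps))}\cdot L^{O(1)}$.
\end{theorem}

The proof consists of two propositions and a bound on the runtime.

\begin{proposition}[Approximation guarantee]
A profile of admissible strategies that matches the guess is a $10\eta$-Nash equilibrium
of the rounded game.
\end{proposition}

\begin{proof}
Fix a player $i$. By~\eqref{eq:omega}, $\omega_k=W_i(s_k)\pm\eta$ for every $k$. Since $W_i$
is non-decreasing, $\underline W-\eta\le W_i\le\overline W+\eta$. Hence, for $j$ in the
support and any available $j'$,
\[
\pi^i_{j'}\le\overline\pi_{j'}+\eta\le\underline\pi_j+9\eta\le\pi^i_j+10\eta.\qedhere
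\]
\end{proof}

\begin{proposition}[Correctness]
Some guess is matched by a profile of admissible strategies.
\end{proposition}

\begin{proof}
Take an exact equilibrium of the rounded game. Round each strategy to a grid strategy,
changing each probability by less than $1/M$ and without enlarging the support. Each
strategy moves by at most $(1/\eta+1)/M\le\eta/d$ in total variation. So the payoff of each
action changes by at most $\eta$, and we obtain a $2\eta$-Nash equilibrium.

For this profile, let $s_k$ be the first grid point with $\Lambda(s_k)\ge\Lambda(s_{k-1})+\eta$,
or $\nu$ if there is none. We reach $\nu$ after $K\le2/\eta+1$ steps. By
Lemma~\ref{lem:clock}, $\Lambda$ grows by at most $\eta+2d/M\le2\eta$ on each interval
$[s_{k-1},s_k]$, and therefore so does every $W_i$. Let the $\Sigma_k$ be the true signatures
at these points. By~\eqref{eq:omega}, each player has $\overline W\le W_i+3\eta$ and
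$\underline W\ge W_i-3\eta$. Thus, for $j$ in the support,
\[
\overline\pi_{j'}\le\pi^i_{j'}+3\eta\le\pi^i_j+5\eta\le\underline\pi_j+8\eta.\qedhere
\]
\end{proof}

\paragraph{Runtime.}
The table $\omega$ is built by adding one entry at a time, keeping one list for each
signature. There are $(\nu M|\mathcal R|)^{O(1/\eta)}$ guesses. Each player has at most
$(M+1)^{1/\eta+1}$ grid strategies, and each stage of Step~2 stores at most
$|\mathcal R|^{K+1}$ vectors. The total is $(d/\eta)^{O(h^2/\eta)}L^{O(1)}$, which completes the
proof of Theorem~\ref{thm:ptas}.

\subsection{Arithmetic in ranking games}\label{sec:gadgets}

\subsubsection{Reduction from sloped games}

We design our gadgets in an intermediate model with linear payoffs.

\begin{definition}
In a \emph{sloped game}, the score line is divided into intervals called \emph{zones}, each
with a \emph{slope} in $\{0,1,2\}$. Each action has a score and an arbitrary rational cost.
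The \emph{reading} of an action is the expected number of opponents with a lower score, plus
half the expected number with the same score. Its payoff is its reading times the slope of
its zone, minus its cost.
\end{definition}

\begin{lemma}\label{lem:embed}
From a sloped game with $m$ players and $Z\ge2$ zones, one can construct in polynomial time
a ranking game with $d=mZ$ players, each of whose $\eps/(2d)$-Nash equilibria restricts to an
$\eps$-Nash equilibrium of the sloped game. The new players have one action each, and no new
ties arise. The prizes depend only on $m$ and the sequence of slopes. Any number of further
one-action players can be added without changing the payoffs of the original players.
\end{lemma}

\begin{proof}
Let the slopes be $\lambda_0,\dots,\lambda_{Z-1}$, from lowest zone to highest. Between each
two consecutive zones, insert $m$ one-action players with distinct scores. Define
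\[
w(\ell m+k)=\frac{2\ell m+\lambda_\ell k}{D}\qquad(0\le\ell<Z,\ 0\le k<m),
\]
where $D\le2d$ is chosen so that $w(d-1)=1$. This function is non-decreasing, and $w(0)=0$.
An action in zone $\ell$ with cost $c$ is given the cost $(2\ell m+c)/D$.

Such an action beats exactly $\ell m$ of the new players. If it beats $k$ original opponents
and ties with $k'$, its prize is $(2\ell m+\lambda_\ell(k+k'/2))/D$. So its payoff is its
payoff in the sloped game divided by $D$. Now preprocess as in Section~\ref{sec:pre}. Further
players can be placed below all others, with an extra prize of $0$ for each.
\end{proof}

For the rest of this section we fix an $\eps$-Nash equilibrium of the sloped game under
construction, where $\eps\le1/100$. The \emph{mass} of an action is the probability with which
it is played. Scores are distinct unless we say otherwise, and we specify only their order.

\subsubsection{Wires and stations}

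A reading counts all players with lower scores, so every gadget is disturbed by the gadgets
below it. The following layout cancels this disturbance.

The score line contains a sequence of disjoint intervals, called \emph{stations}. Each player
is either \emph{local}, with all his actions in one station, or a \emph{wire}. A wire has one
action of slope $0$ and cost $0$, called its \emph{outlet}; this action always has payoff $0$.
Its other actions have slope $1$ and are called \emph{sensors}. The sensors all lie in one
station, of which the wire is an \emph{output}. The outlet lies in another station, of which
the wire is an \emph{input}, or above all stations if the wire is unused. The \emph{signal} of
a wire is the total mass of its sensors minus $\frac12$. Thus a wire with signal
$x\in[-\frac12,\frac12]$ has mass $\frac12-x$ on its outlet. Let $q\ge2$ be the number of wires.

Each station has a \emph{frame} of $5q$ local players, each with a low and a high action of
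slope $1$. The low actions begin the station, and the high actions end it in the reverse
order, so that the pairs are nested. All other actions of the station lie between these two
groups, in its \emph{interior}. The \emph{load} $\mu$ is the total mass in the interior, and
the station has a \emph{target} $\mu_0$. For a frame player with $k$ frame players nested
inside him, the two readings differ by $k+\mu$. We let his low action cost $0$ and his high
action cost $k+\mu_0$, so that he gains $\mu-\mu_0$ by playing high.

Let $T$ be the expected number of players who score below the interior. Let $T_0$ be $3q$ plus
the number of local players in earlier stations, and call $t=T-T_0$ the \emph{level} of the
station. Wires contribute between $0$ and $q$ to $T$, and the frame contributes between $0$
and $5q$. Hence $|t|\le3q$, and
\begin{equation}\label{eq:frame}
\mu>\mu_0+\eps\ \Longrightarrow\ t\le-2q,\qquad\quad
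\mu<\mu_0-\eps\ \Longrightarrow\ t\ge2q,
\end{equation}
since the whole frame plays high in the first case and low in the second.

\subsubsection{Adders, limiters and splitters}

An \emph{adder} with constant $c$ is a station with $k\in\{1,2\}$ inputs and one output. Its
interior consists of the outlets of the inputs, followed by the only sensor of the output.
The sensor costs $T_0$, and the target is $(k+1)/2+c$.

\begin{lemma}\label{lem:adder}
If the input signals of an adder sum to $x$, its output signal is $z=[x+c]_{1/2}\pm\eps$.
\end{lemma}

\begin{proof}
We have $\mu-\mu_0=z-(x+c)$. The payoff of the sensor lies in $[t-1,t+2]$, where the $-1$
allows for the output's own outlet lying below the station. If $z>x+c+\eps$,
then~\eqref{eq:frame} makes this payoff less than $-\eps$. So $z=-\frac12$, which then equals
$[x+c]_{1/2}$. Similarly, if $z<x+c-\eps$ then $z=\frac12=[x+c]_{1/2}$. Otherwise
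$z=x+c\pm\eps$, and the claim follows since $|z|\le\frac12$.
\end{proof}

For $0<\delta\le1/100$, a \emph{limiter} with constant $c$ is a chain of three adders, with
constants $c+\frac12-\delta$, then $2\delta-1$, then $\frac12-\delta$. The first truncates
$x+c$ from above at $\delta$, the second truncates it from below at $-\delta$, and the third
removes the shift. So the output signal is
\begin{equation}\label{eq:limiter}
[x+c]_\delta\pm3\eps.
\end{equation}

Adders can neither negate nor amplify a signal. The next station does both. A \emph{splitter}
has one input $X$, two outputs $A$ and $B$ whose outlets lie above the station, and a local
player $P$ in addition to its frame. Its target is $5/2$. Its interior consists of the
following five actions, in increasing order of score.
\begin{center}
\begin{tabular}{l|ccccc}
action & $P$ low & sensor of $A$ & $P$ high & outlet of $X$ & sensor of $B$\\
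\hline
slope & $1$ & $1$ & $2$ & $0$ & $1$\\
cost & $T_0$ & $T_0+\frac12$ & $2T_0+1$ & $0$ & $T_0+2$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:splitter}
If the input signal of a splitter satisfies $|x|\le1/8$, then its output signals are
$a=-x\pm2\eps$ and $b=2x\pm3\eps$.
\end{lemma}

\begin{proof}
Let $\frac12+y$ be the mass of the low action of $P$. The sensor of $A$ has payoff $t+y$, and
the sensor of $B$ has payoff $t+a-x$. Player $P$ gains $t+2a$ by playing high rather than low.
Also $\mu-\mu_0=a+b-x$. The resulting conditions are unchanged if we negate all of
$t,y,a,b,x$, so in each of the next two steps it suffices to treat one sign.

Suppose that $t>\frac12+\eps$. Then both sensors have payoff greater than $\eps$, so
$a=b=\frac12$. This gives $\mu-\mu_0\ge\frac78$, contradicting~\eqref{eq:frame}. Hence
$|t|\le\frac12+\eps$, and~\eqref{eq:frame} now yields
\begin{equation}\label{eq:load}
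|a+b-x|\le\eps.
\end{equation}

Suppose next that $t+2a>\eps$. Then $y=-\frac12$ and $a>-t/2\ge-\frac14-\frac\eps2$. In
particular $A$ uses its sensor, so $t+y\ge-\eps$, that is, $t\ge\frac12-\eps$. The sensor of
$B$ then has payoff greater than $t/2-x\ge\frac18-\frac\eps2>\eps$, so $b=\frac12$. But now
$a+b-x>\frac18-\frac\eps2>\eps$, contradicting~\eqref{eq:load}. Hence $|t+2a|\le\eps$.

It follows that $|a|\le\frac14+\eps$, and by~\eqref{eq:load} that
$|b|\le\frac38+2\eps<\frac12$. So $B$ uses both actions, and $|t+a-x|\le\eps$. Comparing this
with $|t+2a|\le\eps$ gives $|a+x|\le2\eps$. Then~\eqref{eq:load} gives $|b-2x|\le3\eps$.
\end{proof}

\subsection{No FPTAS for two-action games without ties}\label{sec:two}

An instance of \textsc{Pure-Circuit} consists of nodes and gates, where each node is an
output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$, subject
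to the following conditions.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and
is $0$ if either input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If
the input lies in $\{0,1\}$, then both outputs equal it.
\end{itemize}

\begin{fact}[\cite{DFHM}]
\textsc{Pure-Circuit} is PPAD-complete.
\end{fact}

We may assume that each node is an input of at most one gate. If a node feeds several gates,
attach a tree of PURIFY gates to it and give each of those gates its own leaf. A value in
$\{0,1\}$ is copied to every leaf, and an input of $\bot$ imposes the weakest condition on a
gate. So solutions of the new instance restrict to solutions of the old one.

\begin{theorem}\label{thm:two}
For every fixed $\gamma>0$, it is PPAD-hard to compute a $d^{-\gamma}$-Nash equilibrium of a
$d$-player competitiveness-based ranking game. This holds even if every player has at most two
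actions and all scores are distinct. In particular, there is no FPTAS unless PPAD is solvable
in polynomial time.
\end{theorem}

\begin{proof}
Let $\delta=10^{-2}$ and $\eps=10^{-5}$. For each node $v$ we use a limiter, with output signal
$x_v$. By~\eqref{eq:limiter}, $|x_v|\le\delta+3\eps$, whatever the inputs of the limiter are.

Feed this output into a complete binary tree with four layers of splitters. By
Lemma~\ref{lem:splitter} and induction, the signals after one, two, three and four layers
differ from their intended multiples of $x_v$ by at most $3\eps$, $9\eps$, $21\eps$ and
$45\eps$. The lemma applies throughout, because every splitter has an input of absolute value
at most $8(\delta+3\eps)+21\eps<1/8$. Among the sixteen final wires, four have signal
$-2x_v\pm45\eps$ and six have signal $4x_v\pm45\eps$. Place all splitters first on the score
line, with parents before children, and all adders after them. Then the outlets of each
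splitter's outputs lie above it, as required.

For a NOR gate with inputs $u,v$, give the limiter of its output the constant $-2\delta$ and
the input wires for $-2x_u$ and $-2x_v$. For a PURIFY gate with input $u$, give the limiters
of its two outputs the constants $2\delta$ and $-2\delta$, and one wire for $4x_u$ each.

Given an $\eps$-Nash equilibrium, assign to $v$ the value $1$ if $x_v\ge\delta-3\eps$, the value
$0$ if $x_v\le-\delta+3\eps$, and $\bot$ otherwise. Call the sum of a limiter's inputs and its
constant its \emph{argument}. By~\eqref{eq:limiter}, an argument of at least $\delta$ gives the
value $1$, and an argument of at most $-\delta$ gives the value $0$.

Consider a NOR gate. If both inputs are $0$, the argument is at least
$2\delta-102\eps\ge\delta$. If either is $1$, then $x_u+x_v\ge-6\eps$, and the argument is at
most $-2\delta+102\eps\le-\delta$. Now consider a PURIFY gate. If $x_u\ge0$, the first argument
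is at least $2\delta-45\eps$, so the first output is $1$. If $x_u\le0$, the second output is $0$
for the same reason. If $u$ has value $1$, both arguments are at least $2\delta-57\eps\ge\delta$,
and the case of value $0$ is symmetric. So every gate is satisfied.

The sloped game has polynomially many players, each with two actions, and no ties. Give each
action its own zone and apply Lemma~\ref{lem:embed}. We obtain a ranking game with $d'$ players,
where $d'$ is polynomial, in which accuracy $\eps/(2d')$ suffices. Finally, add one-action
players until the total number $d$ satisfies $d^{-\gamma}\le\eps/(2d')$. For fixed $\gamma$
this needs only polynomially many.
\end{proof}

\subsection{Hardness for a constant number of players}\label{sec:fixed}

The preceding reduction uses new players for every gate. We now show how a fixed set of wires,
each with many sensors, can carry out a long computation inside one station.

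\begin{theorem}\label{thm:fixed}
There is a constant $d_0$ such that, for every fixed $d\ge d_0$, it is PPAD-hard to compute an
$\eps$-Nash equilibrium of a $d$-player competitiveness-based ranking game when $\eps$ is given
in binary. For each such $d$, this holds with one fixed list of prizes.
\end{theorem}

We reduce from the following problem.

\begin{fact}[\cite{DFS}]\label{fact:dfs}
There are constants $k$ and $\theta>0$ for which the following problem is PPAD-hard. The input
is a straight-line program with $k$ variables that computes a map $\Phi:[0,1]^2\to[0,1]^2$. Its
operations are rational constants, addition, subtraction and multiplication by rational
constants, with each result truncated to $[0,1]$. The task is to find $\xi$ with
$\|\Phi(\xi)-\xi\|_\infty\le\theta$.
\end{fact}

By an affine change of coordinates we take $\Phi$ to act on $[-1,1]^2$. For $\xi\in\mathbb R^2$
define $\Psi(\xi)=\Phi([\xi]_1)-[\xi]_1$, where the truncation is applied to each coordinate.

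\subsubsection{Register programs}

A \emph{register program} acts on real registers $f_1,\dots,f_r$, which are initially zero. It
is a sequence of instructions of three kinds.
\begin{itemize}
\item \textsf{Load}$(i)$ adds a new input to $f_i$.
\item \textsf{Reflect}$(I,c)$ replaces $f_i$ by $2\bar f-f_i+c_i$ for every $i\in I$. Here
$\bar f$ is the mean of the registers in the set $I$, and the $c_i$ are rational constants with
sum zero.
\item \textsf{Sort}$(i,j)$ replaces $(f_i,f_j)$ by $(\max\{f_i,f_j\},\min\{f_i,f_j\})$.
\end{itemize}
The last two kinds preserve the sum of the registers and do not increase Euclidean distances.
They increase the Euclidean norm by at most $\|c\|_1$ and $0$, respectively. So a program cannot
amplify, but it can compute a scaled-down copy of $\Psi$.

\begin{lemma}\label{lem:program}
There is a constant $r$ with the following property. Given $\Phi$, one can compute in polynomial
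time a rational $\sigma\in(0,\frac12]$ and a program with $r$ registers, which begins by loading
four different registers and has no other loads. For every $\xi\in[-2,2]^2$, on the inputs
$\xi_1,-\xi_1,\xi_2,-\xi_2$, the program ends with $\sigma\Psi_1(\xi)\pm\sigma\theta/2$ and
$\sigma\Psi_2(\xi)\pm\sigma\theta/2$ in two designated registers.
\end{lemma}

\begin{proof}
\emph{A simpler instruction set.} Truncation can be written using absolute values. So $\Psi$ is
computed, on a constant number of variables, by rational affine maps and absolute values of single
variables. Keep all variables multiplied by a positive integer $D$, and at each affine map multiply
$D$ by a common denominator of its coefficients. The resulting integer matrix can be applied by
repeated doubling and adding, using a constant number of extra variables. We obtain a program of
polynomial length for $D\Psi$, with a constant number of variables and only the instructions
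\[
v\leftarrow v+v',\qquad v\leftarrow c-v,\qquad v\leftarrow|v|,\qquad v\leftarrow0,
\]
where $v'=v$ is allowed.

\emph{Cells.} A \emph{cell} with value $v$ is a pair of registers holding $(v,-v)$. The four loads
create cells with values $\xi_1$ and $\xi_2$. A \textsf{Reflect} on the two registers of a cell
performs $v\leftarrow c-v$, and a \textsf{Sort} performs $v\leftarrow|v|$. Given four cells, reflect
their first registers, and then their second registers, with zero constants. This subtracts each
of the four values from half their sum, and in particular performs
\begin{equation}\label{eq:mix}
(y,y',0,0)\ \longmapsto\ \tfrac12\,(y'-y,\ y-y',\ y+y',\ y+y').
\end{equation}

\emph{Addition.} Suppose for now that a cell can also be erased, that is, set to zero. To simulate
$v\leftarrow v+v'$, first apply~\eqref{eq:mix} to the cell of each variable and three zero cells.
This gives three copies of half of each variable. Apply~\eqref{eq:mix} to a copy of $v/2$, a different
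cell holding $v'/2$, and two zero cells, to get $(v+v')/4$. Halve a copy of every variable other
than $v$ once more, and erase all cells that are no longer needed. The cells now hold one quarter
of the correct values. We scale all later constants accordingly.

A constant number of cells suffices. If there are $A$ additions, the result is $\sigma\Psi(\xi)$
with $\sigma=D4^{-A}$. By appending additions of zero we ensure that $\sigma\le\frac12$. Call this
the \emph{ideal run}. Its vector of cell values always has norm at most $V$, where $V$ is $3$ plus
the sum of the absolute values of the constants used.

\emph{Erasure.} Replace each erasure by the steps $v\leftarrow V2^{-j}-|v|$ for $j=1,\dots,J$. If
$|v|\le V$ at the start, then $|v|\le V2^{-j}$ after step $j$. So, when applied to a state of the
ideal run, these steps differ from true erasure by at most $V2^{-J}$. No operation on cells increases
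Euclidean distances. Hence, if there are $E$ erasures, the final state is within $EV2^{-J}$ of that
of the ideal run. A polynomial value of $J$ makes this at most $\sigma\theta/2$.
\end{proof}

\subsubsection{Running a program in one station}

Take a register program with $H$ instructions, and let $\beta=1/(2H+2)$. Its \emph{processor} is a
station with one input wire for each load. It has $r+1$ outputs, whose outlets lie above the
station: a wire $i$ for each register $f_i$, and a \emph{carrier}. The interior is the sequence
\[
C_0,\ B_1,\ C_1,\ B_2,\ \dots,\ B_H,\ C_H,
\]
where each $C_\ell$ is a sensor of the carrier. The block $B_\ell$ depends on the $\ell$-th instruction.
\begin{itemize}
\item For \textsf{Load}$(i)$, it is the outlet of the input, followed by a sensor of wire $i$.
\item For \textsf{Reflect}$(I,c)$, it has one sensor of each wire $i\in I$, all with the same score.
\item For \textsf{Sort}$(i,j)$, it is a sensor of wire $i$, followed by a sensor of wire $j$.
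\end{itemize}
Each of these actions has a \emph{nominal mass}. It is $\frac12$ for an outlet, $0$ for the first sensor
of a \textsf{Sort} block, and $\beta$ for every other sensor. The target is the total nominal mass. The
cost of a sensor is the reading it would have if $T=T_0$ and all masses in the interior were nominal,
except that in a \textsf{Reflect} block the cost for wire $i$ is reduced by $c_i/2$. Let $\kappa_i$ be
the signal that wire $i$ has under the nominal masses.

\begin{lemma}\label{lem:processor}
Run the program on the actual input signals of its processor. Suppose that all registers stay within
$[-\beta/2,\beta/2]$, and that register $i$ ends with value $f_i$. Then wire $i$ has signal
$\kappa_i+f_i\pm\sqrt{10q\eps}$.
\end{lemma}

\begin{proof}
We first construct an exact solution for the sensors, and then compare the equilibrium with it.

The \emph{deviation} of an action is its mass minus its nominal mass. The payoff of a sensor is the
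sum of the level $t$, the deviations of other players' lower actions in the interior, and half the
deviations of the actions tied with it. In a \textsf{Reflect} block, wire $i$ receives a further
$c_i/2$.

For the exact solution take $t=0$. Give each sensor of wire $i$ a deviation equal to the change that
the corresponding instruction makes to register $i$. An input with signal $x$ has deviation $-x$ on its
outlet. So the deviations within each block sum to zero, and all sensors of the carrier have payoff $0$.

Let $\tau_\ell$ be the total deviation of the carrier's sensors below $B_\ell$. We are free to choose these
numbers. Write $f_1,\dots,f_r$ for the register values just before instruction $\ell$. The actions below
$B_\ell$ contribute $\tau_\ell-f_i$ to the payoff of a sensor of wire $i$ in $B_\ell$. There are three cases.
\begin{itemize}
\item For a \textsf{Load}$(i)$ with input $x$, take $\tau_\ell=f_i+x$. The sensor has payoff
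$\tau_\ell-f_i-x=0$.
\item For \textsf{Reflect}$(I,c)$, take $\tau_\ell=\bar f$. Wire $i$ has deviation $e_i=2(\bar f-f_i)+c_i$,
and the deviations tied with it sum to $-e_i$. Its payoff is $\tau_\ell-f_i-e_i/2+c_i/2=0$.
\item For \textsf{Sort}$(i,j)$, take $\tau_\ell=\min\{f_i,f_j\}$. The first sensor has mass
$e=\max\{f_j-f_i,0\}$. Its payoff $\tau_\ell-f_i$ is at most $0$, and equals $0$ if $e>0$. The second has
payoff $\tau_\ell-f_j+e=0$.
\end{itemize}
Choose the deviation of $C_H$ so that the carrier's deviations sum to zero. The load is then exactly on
target. All registers and all $\tau_\ell$ are at most $\beta/2$ in absolute value, so every deviation of a
sensor is at most $\beta$ in absolute value. Hence all masses are non-negative, and each wire has total sensor
mass less than $1$; the rest goes on its outlet. Write $p^*_a$ and $\pi^*_a$ for the mass and payoff of
sensor $a$ in this solution. We have shown that $\pi^*_a\le0$ and $p^*_a\pi^*_a=0$, and wire $i$ has the
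signal claimed in the lemma, with no error.

Now let $p_a$, $\pi_a$ and $t$ be the masses, payoffs and level in the equilibrium, and put
$\Delta_a=p_a-p^*_a$. No wire gains more than $\eps$ by switching to its strategy in $p^*$, so
$\sum_a\Delta_a\pi_a\ge-(r+1)\eps\ge-q\eps$. Also $\sum_a\Delta_a\pi^*_a\le0$. Therefore
\[
\sum_a\Delta_a(\pi_a-\pi^*_a)\ge-q\eps .
\]
Let $\Delta^k$ be the sum of the $\Delta_a$ over the sensors of output $k$, and let
$\Delta=\sum_k\Delta^k=\mu-\mu_0$. The inputs have the same masses in both solutions. Two sensors $a,b$ of
different wires contribute exactly $\Delta_a\Delta_b$ to the left-hand side: either the higher one reads the
lower, or they are tied and each reads half of the other. So the left-hand side equals
\[
t\Delta+\sum_{k<k'}\Delta^k\Delta^{k'}=t\Delta+\tfrac12\Delta^2-\tfrac12\sum_k(\Delta^k)^2 .
\]
If $|\Delta|>\eps$, then~\eqref{eq:frame} gives $t\Delta\le-2q|\Delta|$; since $|\Delta|\le q$, we get
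$t\Delta+\frac12\Delta^2\le0$. If $|\Delta|\le\eps$, then $t\Delta+\frac12\Delta^2\le4q\eps$ because $|t|\le3q$.
In both cases $\sum_k(\Delta^k)^2\le10q\eps$, which proves the lemma.
\end{proof}

\subsubsection{Closing the loop}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\sigma$ and the program from Lemma~\ref{lem:program}, and define $\beta$ as above. Let $V'$ be $4$ plus the
sum of $\|c\|_1$ over its \textsf{Reflect} instructions. Put $\delta=\min\{1/100,\ \beta/(4V')\}$, and multiply all
constants of the program by $2\delta$. If the inputs are also multiplied by $2\delta$, so is the whole run. On any
inputs of absolute value at most $4\delta$, the registers of the scaled program stay within
$2\delta V'\le\beta/2$ of zero.

For $i=1,2$ we use a limiter, with output signal $x_i$, and two splitters. The first splitter turns $x_i$ into
$-x_i$ and $2x_i$. The second turns $-x_i$ into $x_i$ and $-2x_i$. The wires for $2x_1,-2x_1,2x_2,-2x_2$ are the
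inputs of the processor of the scaled program. The $i$-th limiter has two inputs, namely the copy of $x_i$ and the
wire of the $i$-th designated register. Its constant is minus the nominal signal of the latter wire. On the score
line the splitters come first, with parents before children, then the processor, then the adders.

There are eleven stations and a constant number of wires, hence a constant number of players. Take the zones to be
the maximal runs of actions with equal slope. All sensors of the processor have slope $1$, and they are interrupted
only by four outlets at the start. So the number of zones and their slopes do not depend on $\Phi$.

Let $\eps=(\sigma\theta\delta)^2/C$ for a sufficiently large absolute constant $C$; this has polynomial bit length.
Consider an $\eps$-Nash equilibrium, and put $\xi=(x_1,x_2)/\delta$ and $\bar\xi=[\xi]_1$. By~\eqref{eq:limiter},
$\xi_i=\bar\xi_i\pm3\eps/\delta$, so $\xi\in[-2,2]^2$. By Lemma~\ref{lem:splitter}, the inputs of the processor are
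within $O(\eps)$ of $2\delta(\xi_1,-\xi_1,\xi_2,-\xi_2)$, and in particular have absolute value at most $4\delta$. The
program does not increase distances. So Lemmas~\ref{lem:program} and~\ref{lem:processor}, together
with~\eqref{eq:limiter}, give
\[
x_i=\bigl[x_i+2\delta\sigma\Psi_i(\xi)\bigr]_\delta\pm\bigl(\delta\sigma\theta+O(\sqrt\eps)\bigr).
\]
Dividing by $\delta$ and using $\Psi(\xi)=\Phi(\bar\xi)-\bar\xi$, we obtain for large enough $C$ that
\[
\bar\xi_i=\bigl[\bar\xi_i+2\sigma(\Phi_i(\bar\xi)-\bar\xi_i)\bigr]_1\pm2\sigma\theta .
\]
Since $2\sigma\le1$, the expression in brackets is a convex combination of two points of $[-1,1]$, and the truncation
has no effect. Hence $\|\Phi(\bar\xi)-\bar\xi\|_\infty\le\theta$, and $\bar\xi$ solves the problem of
Fact~\ref{fact:dfs}.

Lemma~\ref{lem:embed} turns the sloped game into a ranking game with a constant number $d_0$ of players and with prizes
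that do not depend on $\Phi$. Adding one-action players gives every $d\ge d_0$.
\end{proof}

\section{Conclusions and further work}

Competitiveness-based ranking games always admit a PTAS, and admit no FPTAS unless PPAD is solvable in polynomial time.
For a sufficiently large constant number of players, the FPTAS of~\cite{GGKV} cannot be improved to run in time
polynomial in $\log(1/\eps)$, under the same assumption.

Some finer questions remain. We do not know whether $1/\eps$ can be removed from the exponent of $d$ in
Theorem~\ref{thm:ptas}, to give a running time of the form $f(\eps)L^{O(1)}$. Our constant $d_0$ is large, and we have not
determined the least number of players for which high precision is hard; by Observation~\ref{obs:two}, three is the
first open case. Finally, our reductions use many scores and many distinct prizes. They leave open whether there is an
FPTAS for many players when the number of scores is constant, or when there is a single prize.

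\begin{thebibliography}{99}
\small

\bibitem{BG} M.~Bichler and A.~Ghosh. The complexity of multiplayer Colonel Blotto games with player-specific values.
arXiv:2609.30019, 2026.

\bibitem{BFHS} F.~Brandt, F.~Fischer, P.~Harrenstein and Y.~Shoham. Ranking games. \emph{Artificial Intelligence} 173, 2009.

\bibitem{CD} Y.~Cai and C.~Daskalakis. On minmax theorems for multiplayer games. \emph{SODA}, 2011.

\bibitem{CDO} X.~Chen, D.~Durfee and A.~Orfanou. On the complexity of Nash equilibria in anonymous games. \emph{STOC}, 2015.

\bibitem{CP} X.~Chen and B.~Peng. Complexity of equilibria in first-price auctions under general tie-breaking rules.
\emph{STOC}, 2023. arXiv:2303.16388.

\bibitem{CDS} Y.~Cheng, I.~Diakonikolas and A.~Stewart. Playing anonymous games using simple strategies. \emph{SODA}, 2017.

\bibitem{DGP} C.~Daskalakis, P.~W.~Goldberg and C.~H.~Papadimitriou. The complexity of computing a Nash equilibrium.
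\emph{SIAM Journal on Computing} 39, 2009.

\bibitem{DPanon} C.~Daskalakis and C.~H.~Papadimitriou. Approximate Nash equilibria in anonymous games.
\emph{Journal of Economic Theory} 156, 2015.

\bibitem{DPcover} C.~Daskalakis and C.~H.~Papadimitriou. Sparse covers for sums of indicators.
\emph{Probability Theory and Related Fields} 162, 2015. arXiv:1306.1265.

\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Pure-Circuit: tight inapproximability for PPAD.
arXiv:2209.15149.

\bibitem{DFS} A.~Deligkas, J.~Fearnley and R.~Savani. Path polymatrix games are PPAD-hard. arXiv:2002.12119.
Earlier version: Tree polymatrix games are PPAD-hard, \emph{ICALP}, 2020.

\bibitem{DJ} M.~Dziubi\'nski and K.~Jahn. Discrete two player all-pay auction with complete information. \emph{IJCAI}, 2023.

\bibitem{EY} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points.
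\emph{SIAM Journal on Computing} 39, 2010.

\bibitem{GGKV} L.~A.~Goldberg, P.~W.~Goldberg, P.~Krysta and C.~Ventre. Ranking games that have competitiveness-based
strategies. arXiv:1301.5844, 2013.

\bibitem{Liu} Z.~Liu. On the limits of anonymity in equilibrium computation. arXiv:2610.16848, 2026.

\bibitem{Mehta} R.~Mehta. Constant rank two-player games are PPAD-hard. \emph{SIAM Journal on Computing} 47, 2018.

\bibitem{MV} H.~Moulin and J.-P.~Vial. Strategically zero-sum games: the class of games whose completely mixed equilibria
cannot be improved upon. \emph{International Journal of Game Theory} 7, 1978.

\bibitem{PK} V.~Pollatos and A.~Kontogiannis. The complexity of computing Nash equilibria in Colonel Blotto games.
arXiv:2610.05956, 2026.

\bibitem{Roos} B.~Roos. Binomial approximation to the Poisson binomial distribution: the Krawtchouk expansion.
\emph{Theory of Probability and its Applications} 45, 2000.

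\bibitem{Siegel} R.~Siegel. All-pay contests. \emph{Econometrica} 77, 2009.

\bibitem{Xiao} J.~Xiao. Equilibrium analysis of the all-pay contest with two nonidentical prizes: complete results.
\emph{Journal of Mathematical Economics}, 2018.

\end{thebibliography}

\end{document}
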